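\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\adj}{adj}
\newcommand{\Specs}{\widetilde{\Spec}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The structure of spectral curves over $T^2$]{A short proof of the
structure theorem for spectral curves of quaternionic holomorphic line bundles
over a 2--torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Spectral curves entered surface theory through the integrable equations that
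govern special tori, such as those of constant mean curvature. It was later
realized that no such equation is needed. A conformally immersed torus in
3--space determines a periodic Dirac operator, and the Floquet multipliers of
its zero modes form a complex curve \cite{Ta98,GS98}. In quaternionic
holomorphic geometry \cite{FLPP} this operator is a holomorphic structure
$D=\dbar+Q$ on a quaternionic line bundle $W$, and for tori in the 4--sphere
with trivial normal bundle the curve parametrizes Darboux transforms
\cite{BLPP}. In this generality the curve may have infinite genus, and its
usefulness depends on a description of its ends.

Such a description is the main theorem of Bohle, Pedit and Pinkall
\cite[Theorem~4.1]{BPP}. If $W$ has degree zero, then outside a compact set the
spectrum of $D$ is close to that of $\dbar$, which consists of two planes
crossing along a lattice of double points. Each double point either persists,
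at a real multiplier, or opens into a handle, and away from the handles the
holomorphic sections are close to those of $\dbar$. The proof in \cite{BPP}
compares resolvents of unbounded operators. Resolvents exist only off the
spectrum, so the spectrum itself has to be recovered from Riesz projections
along several families of circles, followed by changes of variables and a count
of the zeros of a discriminant. Schmidt \cite{S02} had obtained asymptotics of
this kind, even for $L^2$--potentials, from the continuity of resolvents under
weak convergence of the potential; see also \cite[Section~4.3]{Ta06}.

The purpose of this paper is to give an elementary proof of the whole theorem.
We tile the space of multipliers by congruent cells, one around each double
point. In the cell labeled by a lattice vector $c$ the potential is gauge
equivalent to itself times a Fourier monomial of frequency $-c$. In the Wiener
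norm this changes nothing. But as an operator between the Wiener spaces of
weights $\frac12$ and $-\frac12$ the new potential has norm $O(|c|^{-1/2})$, and
$\dbar$ is bounded between the same two spaces. One Neumann series therefore
replaces $D$, \emph{on the entire cell}, by a holomorphic matrix
\[
 \begin{pmatrix} b&0\\0&a\end{pmatrix}+O(|c|^{-1/2}),
\]
where $a,b$ are logarithmic coordinates centered at the double point. The
spectrum is the zero set of the determinant and the holomorphic sections are
read off from the first row. What remains is Rouch\'e's theorem and the
factorization of a quadratic form.

The ingredients have a history. The coordinates and the gauge transformation
are those of \cite{BPP}, and the passage to oscillating potentials is also the
idea behind \cite{S02}. For two--dimensional Schr\"odinger operators the picture
of planes joined by handles goes back to Krichever \cite{Kr}. Feldman,
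Kn\"orrer and Trubowitz \cite{FKT} and de~Oliveira \cite{dO} derive it by a
reduction to finitely many Fourier modes and a Morse lemma, with separate
estimates for the planes and for the handles. For Hill's operator the reduction
to a $2\times2$--matrix is used by Kappeler and Mityagin \cite{KM} and by
P\"oschel \cite{Po}, and Djakov and Mityagin \cite{DM} estimate the potential
between two square roots of the free resolvent, which is the device behind our
weights. Our contribution is to arrange these ideas so that a single one--line
estimate covers the planes, the handles and the sections at once.

Section~\ref{sec:spec} fixes notation. Section~\ref{sec:analysis} contains the
reduction to a matrix and the construction of the spectral curve and its kernel
bundle. The main theorem is stated and proved in Section~\ref{sec:geometry}. No
result of the papers just mentioned is used in the proofs.

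\section{The Spectrum of a Degree Zero Bundle}\label{sec:spec}

We recall the definitions, write the holomorphic structure as a Dirac operator,
and state the existence theorem for the spectral curve.

\subsection{Preliminaries}
Let $W$ be a quaternionic line bundle over $T^2=\C/\Gamma$ with complex
structure $J$. We assume that $W$ has degree zero, which means that the complex
line bundle $W_+=\{w\mid Jw=wi\}$ has degree zero. A holomorphic structure is a
quaternionic linear operator $D\colon\Gamma(W)\to\Gamma(\bar KW)$ with
$D(\psi\lambda)=(D\psi)\lambda+(\psi\,d\lambda)''$ for quaternion valued
functions $\lambda$. It splits as $D=\dbar+Q$, where $\dbar$ commutes with $J$
and the tensor $Q$ anticommutes with $J$. The case $Q=0$ is called the
\emph{vacuum}.

For $h\in\Hom(\Gamma,\C_*)$ let $H^0_h(\tilde W)$ be the complex vector space of
solutions of $D\psi=0$ on the universal cover with $\gamma^*\psi=\psi h_\gamma$
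for all $\gamma\in\Gamma$. The \emph{spectrum} $\Spec(W,D)$ is the set of $h$
with $H^0_h(\tilde W)\neq0$. Every $h$ has the form $e^{\int\omega}$ with a
complex harmonic 1--form $\omega$, and multiplication by $e^{\int\omega}$
identifies the kernel of
\[
 D_\omega\psi=D\psi+(\psi\omega)'',\qquad \psi\in\Gamma(W),
\]
with $H^0_h(\tilde W)$. The forms $\omega$ with $\ker D_\omega\ne0$ make up the
\emph{logarithmic spectrum} $\Specs(W,D)$.

\subsection{Coordinates and symmetries}
The bundle $W_+$ is smoothly trivial, and every $(0,1)$--form on $T^2$ is
$\dbar$--exact up to a constant form. Hence $W_+$ has a frame $\phi$ with
$\dbar\phi=-\phi\,b_0\,d\bar z$ for some $b_0\in\C$. Write $Q\phi=\phi j\,dz\,q$
with $q\in C^\infty(T^2,\C)$, identify $\phi(u+jv)$ with $(u,v)$, and put
$\omega=(a+\bar b_0)dz+(b+b_0)d\bar z$. By the Leibniz rule $D_\omega$ becomes
\[
 D_{a,b}=\dbar_{a,b}+M,\qquad
 \dbar_{a,b}=\begin{pmatrix}\partial_{\bar z}+b&0\\0&\partial_z+a\end{pmatrix},
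 \qquad M=\begin{pmatrix}0&-\bar q\\q&0\end{pmatrix}.
\]
We denote the multiplier $e^{\int\omega}$ by $\chi(a,b)$.

The Fourier monomials on $T^2$ are $e_k=e^{k\bar z-\bar kz}$, where $k$ runs
through the lattice $\Gamma'=\{k\mid k\bar\gamma-\bar k\gamma\in2\pi i\Z
\text{ for all }\gamma\in\Gamma\}$. The fibers of $\chi$ are the orbits of the
translations $(a,b)\mapsto(a-\bar k,b+k)$, $k\in\Gamma'$, and complex
conjugation of multipliers is induced by $\rho(a,b)=(\bar b,\bar a)$. With
$(u,v)j=(-\bar v,\bar u)$ we have
\begin{equation}\label{eq:sym}
 \ker D_{a-\bar k,b+k}=e_{-k}\ker D_{a,b},\qquad
 \ker D_{\bar b,\bar a}=(\ker D_{a,b})j .
\end{equation}
If $h$ is real, then $H^0_h(\tilde W)$ is invariant under $j$, so its complex
dimension is even.

The operator $\dbar_{a,b}$ multiplies $(e_k,0)$ by $b+k$ and $(0,e_k)$ by
$a-\bar k$. The vacuum spectrum $\Spec(W,\dbar)$ is therefore the union of the
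two planes $\chi(\{a=0\})$ and $\chi(\{b=0\})$, which are real translates of
$\exp H^0(\bar K)$ and $\exp H^0(K)$. They cross at the \emph{vacuum double
points}
\[
 \chi(0,c)=g_c\,\chi(0,0),\qquad g_c(\gamma)=e^{c\bar\gamma}\in\R_*,\qquad
 c\in\Gamma'.
\]

\subsection{The spectral curve and the kernel bundle}
We use the standard fact \cite[Chapter~8]{GR} that an analytic set of pure
dimension one has a normalization. This is a Riemann surface, possibly
disconnected, with a proper surjective holomorphic map onto the set which has
finite fibers and is biholomorphic over the smooth points. It is unique, so
holomorphic and antiholomorphic symmetries lift to it.

\begin{The}[{cf.\ \cite[Lemma~2.4 and Theorem~2.6]{BPP}}]\label{the:curve}
The sets $\Spec(W,D)$ and $\Specs(W,D)$ are analytic of pure dimension one. Let
$\nu\colon\Sigma\to\Spec(W,D)$ and $\omega\colon\tilde\Sigma\to\Specs(W,D)$ be
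their normalizations.
\begin{enumerate}[a)]
\item The \emph{spectral curve} $\Sigma$ has no compact component.
\item There is a line subbundle
  $\tilde{\mathcal L}\subset\tilde\Sigma\times\Gamma(W)$, holomorphic in the
  $C^\infty$--topology, such that
  $\tilde{\mathcal L}_{\tilde\sigma}\subset\ker D_{\omega(\tilde\sigma)}$, with
  equality off a discrete set. After multiplication by $e^{\int\omega}$ it
  descends to the \emph{kernel bundle} $\mathcal L\to\Sigma$, with fibers
  $\mathcal L_\sigma\subset H^0_{\nu(\sigma)}(\tilde W)$.
\item Complex conjugation lifts to an antiholomorphic involution $\rho$ of
  $\Sigma$ without fixed points, and $\rho^*\mathcal L=\mathcal Lj$.
\end{enumerate}
\end{The}

The proof is given in Section~\ref{sec:proof_curve}.

\section{Reduction to a Matrix}\label{sec:analysis}

All the analysis needed in this paper is contained in this section. Its outcome
is Proposition~\ref{pro:cell}.

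\subsection{Weighted Wiener spaces}
Put $\langle k\rangle=1+|k|$. For a Fourier series $f=\sum f_ke_k$ and $s\in\R$
let $\|f\|_s=\sum\langle k\rangle^s|f_k|$. Let $X_s$ be the Banach space of pairs
$(u,v)$ with finite norm $\|u\|_s+\|v\|_s$. Then $\|\cdot\|_0$ is the
\emph{Wiener norm}, which dominates the supremum norm, and
$\bigcap_sX_s=C^\infty(T^2,\C^2)$ as Fr\'echet spaces. From
$\langle k+l\rangle^{\pm1}\le\langle k\rangle^{\pm1}\langle l\rangle$ we get
\begin{equation}\label{eq:product}
 \|fg\|_{\pm s}\le\|f\|_{\pm s}\,\|g\|_s,\qquad s\ge0 .
\end{equation}
We abbreviate $X_\pm=X_{\pm1/2}$ and regard $D_{a,b}$ as a bounded operator
$X_+\to X_-$.

This does not enlarge the kernel. Indeed, if $D_{a,b}\psi=0$ and $\psi\in X_s$
with $s\geq0$, then
\[
 \|\psi\|_{s+1}=\|\psi\|_s+\|\dbar_{0,0}\psi\|_s
 \le(1+|a|+|b|+\|q\|_s)\,\|\psi\|_s ,
\]
so $\psi$ is smooth. By the same inequality a holomorphic $X_+$--valued family
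of solutions is locally bounded in every $X_s$. Its Fourier series then
converges locally uniformly in every $X_s$, so the family is holomorphic in the
$C^\infty$--topology.

\subsection{Eliminating the high modes}
Fix $N\ge0$ and let $\Pi$ be the projection onto the Fourier modes $|k|\le N$.
Let $O\subset\C^2$ be an open set on which $b+k\ne0$ and $a-\bar k\ne0$ for all
$|k|>N$. For $(a,b)\in O$ the operator $\dbar_{a,b}$ is an isomorphism from
$X_+\cap\ker\Pi$ to $X_-\cap\ker\Pi$. Its inverse, extended by zero on $\im\Pi$,
is a holomorphic family $G=G_{a,b}\colon X_-\to X_+$. The next lemma is the
usual Lyapunov--Schmidt reduction.

\begin{Lem}\label{lem:reduction}
Suppose that $GM$ has norm less than $1$ on $X_+$ for all $(a,b)\in O$. Then
\[
 R=(1+GM)^{-1}\qquad\text{and}\qquad S=(\dbar_{a,b}+\Pi MR)|_{\im\Pi}
\]
are holomorphic on $O$, we have $\Pi R=\Pi$, and $R$ maps $\ker S$
isomorphically onto $\ker D_{a,b}$.
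\end{Lem}

\begin{proof}
The Neumann series gives $R$, and $\Pi G=0$ gives $\Pi R=\Pi$. The equation
$D_{a,b}\psi=0$ is equivalent to the pair $GD_{a,b}\psi=0$ and
$\Pi D_{a,b}\psi=0$. Since $GD_{a,b}=1+GM-\Pi$, the first equation says that
$\psi=R\xi$ for some $\xi\in\im\Pi$. The second then reads $S\xi=0$.
\end{proof}

\subsection{Large multipliers}
Choose a basis $c_1,c_2$ of $\Gamma'$ and put
\[
 P=\{t_1c_1+t_2c_2\mid -\tfrac12\le t_1,t_2\le\tfrac12\},\qquad
 B=\{(a,b)\mid \bar a\in P,\ b\in P\}.
\]
Every multiplier has a representative $(a,b)$ with $\bar a\in P$, which is
unique if $\bar a$ is an interior point of $P$. So the compact \emph{cells}
\[
 B_c=\chi_c(B),\qquad \chi_c(a,b)=\chi(a,b+c)=g_c\,\chi(a,b),\qquad c\in\Gamma',
\]
form a locally finite tiling of $\Hom(\Gamma,\C_*)$, and $\chi_c$ is injective
on the interior of $B$. Because $g_c$ is real,
$\chi_c\circ\rho=\overline{\chi_c}$. From now on ``large $c$'' means all but
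finitely many $c\in\Gamma'$, and limits are taken as $|c|\to\infty$.

The map $T_c(u,v)=(e_cu,v)$ is an isometry of $X_0$. It carries
$\ker D_{a,b+c}$ onto $\ker(\dbar_{a,b}+M_c)$, where $M_c$ is obtained from $M$
on replacing $q$ by $e_{-c}q$.

\begin{Pro}\label{pro:cell}
For large $c$ there are holomorphic families of linear maps
$S_c\colon\C^2\to\C^2$ and $R_c\colon\C^2\to X_+$, parametrized by the interior
of $\frac32B$, such that $T_c^{-1}R_c$ maps $\ker S_c(a,b)$ isomorphically onto
$\ker D_{a,b+c}$. The function $R_c\xi$ has mean value $\xi$, and uniformly in
$(a,b)$
\[
 S_c=\begin{pmatrix}b&0\\0&a\end{pmatrix}+O(|c|^{-1/2}),\qquad
 \|R_c\xi-\xi\|_{1/2}=O(|c|^{-1/2})\,|\xi| .
\]
\end{Pro}

\begin{proof}
Applying \eqref{eq:product} twice we find
\begin{equation}\label{eq:key}
 \|M_c\|_{X_+\to X_-}\le\|e_{-c}q\|_{-1/2}\le\langle c\rangle^{-1/2}\|q\|_{1/2}.
\end{equation}
Take $N=0$, so that $\Pi$ is the mean value. The compact set $\frac32P$ contains
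no lattice point other than $0$. Hence there is a constant $C$ such that $|b+k|$
and $|a-\bar k|$ are at least $\langle k\rangle/C$ for all $k\ne0$ and
$(a,b)\in\frac32B$. This means that $\|G\|_{X_-\to X_+}\le C$. Thus $GM_c$ has
norm $O(|c|^{-1/2})$ on $X_+$, and Lemma~\ref{lem:reduction} applies to
$\dbar_{a,b}+M_c$. The estimate for $R_c$ follows from the Neumann series, and
the one for $S_c$ from \eqref{eq:key}.
\end{proof}

We set
\[
 F_c=\det S_c,\qquad Z_c=\{(a,b)\in B\mid F_c(a,b)=0\}.
\]
Then $\Spec(W,D)\cap B_c=\chi_c(Z_c)$, the set $Z_c$ is $\rho$--invariant, and
$F_c\to ab$. By Cauchy's estimates, uniform convergence of holomorphic maps on a
neighborhood of $B$ implies convergence of all derivatives near $B$. In
particular, since $B$ is convex, \emph{holomorphic maps that converge uniformly
to the identity near $B$ are, for large $c$, injective on $B$ with invertible
differential.}

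\subsection{Proof of Theorem~\ref{the:curve}}\label{sec:proof_curve}
Fix $b\in P\setminus\{0\}$. For large $c$ the function $F_c(\cdot,b)$ does not
vanish identically and, by Hurwitz's theorem, has a zero. So $\Specs(W,D)$ is
neither empty nor all of $\C^2$. Moreover, the two diagonal entries of $S_c$
define an injective map on $B$, so $S_c$ vanishes at no more than one point of
$B$. Hence outside a compact set there are only countably many $h$ with
$\dim H^0_h(\tilde W)\ge2$.

Let $O=\{|a|<L,\ |b|<L\}$ be any bidisc large enough to contain a point outside
$\Specs(W,D)$, and take $N>L+\|q\|_{1/2}$. On $X_+$ we have $\|G\|\le1/(N-L)$
and $\|M\|\le\|q\|_{1/2}$, so Lemma~\ref{lem:reduction} applies. It exhibits
$\Specs(W,D)\cap O$ as the zero set of $\det S\not\equiv0$. Therefore
$\Specs(W,D)$ and its quotient $\Spec(W,D)$ are analytic of pure dimension one,
and $\tilde\Sigma$ is a covering of $\Sigma$.

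On a compact component of $\Sigma$ the holomorphic map $\nu$ into
$\Hom(\Gamma,\C_*)\cong\C_*^2$ would be constant, whereas its fibers are finite.
This proves a). Since $\nu$ is proper, the image of each component leaves every
compact set. So each component contains a point with one--dimensional kernel.

Where $\det S=0$, the columns of the adjugate matrix $\adj S$ lie in $\ker S$,
and $\adj S=0$ exactly if $\dim\ker S\ge2$. By the identity theorem the points
with kernel of dimension at least two are therefore discrete in $\Sigma$, and
hence in $\tilde\Sigma$. Near a given point of $\tilde\Sigma$ choose a column of
$\adj S$ that does not vanish identically, divide it by the largest possible
power of a local coordinate, and apply $R$. The result is a holomorphic family
of non--zero solutions. It spans the kernel off a discrete set, so by continuity
the line it spans is independent of all choices. These lines form
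$\tilde{\mathcal L}$.

The symmetries \eqref{eq:sym} hold for $\tilde{\mathcal L}$ off a discrete set,
and thus everywhere. The first shows that the bundle descends to $\Sigma$ and
the second that $\mathcal L_{\rho(\sigma)}=\mathcal L_\sigma j$. No complex line
is invariant under $j$, so $\rho$ has no fixed point. \qed

\section{Geometry of the Spectral Curve at Infinity}\label{sec:geometry}

We now derive the structure theorem from Proposition~\ref{pro:cell}.

\subsection{Statement of the main theorem}
Distances are measured in a fixed invariant metric on $\Hom(\Gamma,\C_*)$ and a
fixed norm on the space of harmonic forms.

\begin{The}[{\cite[Theorem~4.1]{BPP}}]\label{the:main}
Let $(W,D)$ be a quaternionic holomorphic line bundle of degree zero over a
torus, and let $\epsilon,\delta>0$. There are a compact set
$\Omega\subset\Hom(\Gamma,\C_*)$ and a neighborhood $U$ of the vacuum double
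point $\chi(0,0)$, with translates $U_c=g_cU$, for which the following holds.
\begin{enumerate}[(1)]
\item Outside $\Omega$:
  \begin{enumerate}[a)]
  \item every point of $\Spec(W,D)$ is within $\epsilon$ of $\Spec(W,\dbar)$;
  \item away from $\bigcup_cU_c$ the spectrum is locally a holomorphic graph,
    $a=a(b)$ or $b=b(a)$, over one of the two vacuum planes;
  \item if $U_c$ misses $\Omega$, then $\Spec(W,D)\cap U_c$ is either an annulus
    (a \emph{handle}) or a pair of discs which cross transversally in a single
    point, and this point is a real multiplier;
  \item these crossings are the only singular points and the only real points of
    the spectrum; $H^0_h(\tilde W)$ has dimension two at the crossings and
    dimension one at all other points of the spectrum.
  \end{enumerate}
\item The spectral curve is the union of two $\rho$--invariant bordered surfaces
  $\Sigma_{cpt}$ and $\Sigma_\infty$ such that
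  \begin{enumerate}[a)]
  \item they meet along their common boundary, which consists of two circles;
  \item $\Sigma_{cpt}$ is compact and has at most two components, each with
    non--empty boundary;
  \item $\Sigma_\infty$ is obtained from two planes by removing a disc from each
    and joining them by at most countably many handles.
  \end{enumerate}
  Either $\Sigma$ is connected, of infinite genus and has one end, or it has
  finite genus, two ends which are interchanged by $\rho$, and at most two
  components, each containing an end.
\item Let $V\subset\tilde\Sigma$ be the preimage of
  $\Spec(W,D)\setminus(\Omega\cup\bigcup_cU_c)$.
  \begin{enumerate}[a)]
  \item Over $V$ there are a holomorphic section $\psi$ of $\tilde{\mathcal L}$
    and a locally constant family $\varphi$ of nowhere vanishing sections of $W$
    with $\|\psi-\varphi\|_0<\delta$. Each $\varphi^{\tilde\sigma}$ solves
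    $\dbar_\omega\varphi^{\tilde\sigma}=0$ for some $\omega\in\Specs(W,\dbar)$
    within $\epsilon$ of $\omega(\tilde\sigma)$.
  \item If $U_c$ misses $\Omega$ and $\Spec(W,D)\cap U_c$ is a pair of discs,
    then $\psi$ and $\varphi$ extend, with the same properties, over the
    preimage of these discs in $\tilde\Sigma$.
  \end{enumerate}
\end{enumerate}
\end{The}

\subsection{Proof of the main theorem}
Fix any $r>0$ such that the disc $|b|\le r$ lies in the interior of $P$, and put
\[
 \Delta=\{|a|<r,\ |b|<r\},\qquad U=\chi(\Delta).
\]
Thus $U_c=\chi_c(\Delta)$. Three lemmas describe $Z_c$ outside $\Delta$, $Z_c$
inside $\Delta$, and the sections. Note first that $S_c=0$ at a point implies
$dF_c=0$ there. Consequently:
\begin{itemize}
\item[($*$)] At a point of $Z_c$ with $dF_c\neq0$ the spectrum is smooth and the
  kernel is one--dimensional. In particular the multiplier is not real.
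\end{itemize}

\begin{Lem}\label{lem:graph}
We have $\min(|a|,|b|)\to0$ uniformly on $Z_c$. For large $c$ the part of $Z_c$
with $|b|\ge r$ is the graph of a holomorphic function $a=f_c(b)$ over
$\{b\in P\mid|b|\ge r\}$. Along the graph $\partial_aF_c\ne0$ and $|f_c|<r$, and
$f_c\to0$ uniformly.
\end{Lem}

\begin{proof}
On $Z_c$ we have $|ab|\le\eta_c:=\sup_B|F_c-ab|$, and $\eta_c\to0$. Let
$\eta_c<r^2$ and $|b|\ge r$. Every point $(a,b)\in Z_c$ has $|a|\le\eta_c/r<r$.
By Rouch\'e's theorem on the circle $|a|=r$, the function $F_c(\cdot,b)$ has
exactly one zero in $|a|<r$, and it is simple. The implicit function theorem
shows that $f_c$ is holomorphic on a neighborhood of its domain.
\end{proof}

By symmetry, $Z_c\setminus\Delta$ is the disjoint union of this graph and its
image under $\rho$. In particular $Z_c\cap\partial\Delta$ consists of the circle
$C_c=\{(f_c(b),b)\mid|b|=r\}$ and the circle $\rho C_c$.

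\begin{Lem}\label{lem:node}
For large $c$ one of the following holds.
\begin{enumerate}[(i)]
\item $dF_c\neq0$ on $Z_c$, and $Z_c\cap\Delta$ is an annulus bounded by $C_c$
  and $\rho C_c$.
\item $f_c$ extends holomorphically to $P$, still with $f_c\to0$, and $Z_c$ is
  the union of the graph of $f_c$ and its image under $\rho$. The two cross
  transversally in a single point $p\in\Delta$. The multiplier $\chi_c(p)$ is
  real, $S_c(p)=0$, and $dF_c\ne0$ on $Z_c\setminus\{p\}$.
\end{enumerate}
\end{Lem}

\begin{proof}
We begin with the usual proof of the Morse lemma. The map
$(a-\partial_bF_c,\,b-\partial_aF_c)$ tends to zero together with its
derivative, so it is a contraction of $\bar\Delta$. Its fixed point
$p=(a_p,b_p)$ is a critical point of $F_c$, and $p\to0$. With $a'=a-a_p$ and
$b'=b-b_p$, Taylor's formula with integral remainder gives
\[
 F_c=F_c(p)+\alpha\,a'^2+\beta\,a'b'+\mu\,b'^2,
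\]
where $\alpha,\beta,\mu$ are holomorphic and tend to $0,1,0$ uniformly near $B$.
Let $\lambda=\frac12\big(\beta+\sqrt{\beta^2-4\alpha\mu}\,\big)\to1$, so that
$\lambda+\alpha\mu/\lambda=\beta$. Then
\[
 F_c=xy-\kappa,\qquad x=a'+\frac{\mu}{\lambda}\,b',\quad
 y=\lambda b'+\alpha a',\quad\kappa=-F_c(p).
\]
Since $(x,y)\to(a,b)$, the pair $(x,y)$ is an injective holomorphic chart on $B$
for large $c$.

Suppose $\kappa\ne0$. Then $dF_c\neq0$ on $Z_c$, and $y$ is an injective
coordinate on $Z_c$ with values in $\C_*$. Along $C_c$ the function $y$ is close
to $b$, so it winds around $0$. Along $\rho C_c$ the function $x$ is close to
$a$, so $y=\kappa/x$ also winds around $0$. Thus $y(C_c)$ and $y(\rho C_c)$ are
disjoint Jordan curves enclosing $0$. The set $y(Z_c\cap\Delta)$ is open and
disjoint from these curves, and it is non--empty because the graph of $f_c$
continues across $C_c$. Together with the curves it forms a compact subset of
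$\C_*$. It is therefore a union of components of their complement, and it can
only be the annulus between them. This is case (i).

Suppose $\kappa=0$. Then $Z_c=\{x=0\}\cup\{y=0\}$. The two branches cross
transversally at $p$ and nowhere else, and $dF_c\ne0$ on $Z_c\setminus\{p\}$.
Since $x-a\to0$, Rouch\'e's theorem shows as before that $\{x=0\}$ is the graph
over $P$ of a holomorphic function tending to zero. This function extends $f_c$.
Likewise $\{y=0\}$ is a graph over the $a$--plane. The involution $\rho$ of
$Z_c$ interchanges the two branches and fixes their crossing point $p$. So
$\chi_c(p)$ is real, and the non--zero space $\ker S_c(p)\subset\C^2$ has even
dimension. Hence $S_c(p)=0$. This is case (ii).
\end{proof}

\begin{Lem}\label{lem:section}
For large $c$ there is a holomorphic family $\psi_c(b)\in\ker D_{f_c(b),b+c}$,
defined wherever $f_c$ is, and thus on all of $P$ in case (ii). Its second
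component has mean value $1$, and $\|\psi_c(b)-(0,1)\|_0\to0$ uniformly.
\end{Lem}

\begin{proof}
Let $(m_1(b),m_2(b))$ be the first row of $S_c(f_c(b),b)$. Then $m_1-b\to0$ and
$m_2\to0$. For $|b|\ge r$ the function $\zeta=-m_2/m_1$ is therefore holomorphic
and tends to zero, and $(\zeta,1)\in\ker S_c$ because $\det S_c=0$.

In case (ii), Rouch\'e's theorem shows that $m_1$ has exactly one zero in
$|b|<r$, and that it is simple. Since $S_c(p)=0$, this zero is $b_p$ and $m_2$
vanishes there too. So $\zeta$ extends holomorphically to $P$, still with
$(\zeta,1)\in\ker S_c$, and $\zeta\to0$ by the maximum principle.

Put $\psi_c=T_c^{-1}R_c(\zeta,1)$. The map $T_c$ preserves the Wiener norm and
the second component, so the claims follow from Proposition~\ref{pro:cell}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
For a positive integer $n$ put $P_n=(2n+1)P$ and
\[
 \Omega=\bigcup_{c\in\Gamma'\cap P_n}B_c
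       =\{\chi(a,b)\mid \bar a\in P,\ b\in P_n\}.
\]
This set is compact and invariant under conjugation. It contains $U_c$ if
$c\in P_n$ and misses $U_c$ otherwise. Take $n$ so large that the three lemmas
apply to all $c\notin P_n$, with errors as small as $\epsilon$ and $\delta$
require. Part (1) is then the content of Lemmas~\ref{lem:graph}
and~\ref{lem:node}, together with ($*$) and the symmetry $\rho$.

For part (2) let $E$ be the $b$--plane with the interior of $P_n$ and the discs
$|b-c|<r$, $c\in\Gamma'$, removed. For $b\in E$ there is, by
Lemma~\ref{lem:graph}, exactly one $a=f(b)$ with $\bar a\in P$ and
$(a,b)\in\Specs(W,D)$. It equals $f_c(b-c)$ for every $c\notin P_n$ with
$b\in P+c$. So the graphs in the different cells fit together to a sheet
$\{\chi(f(b),b)\mid b\in E\}\cong E$, and conjugation gives a second sheet,
disjoint from the first. Define
\[
 \Sigma_{cpt}=\nu^{-1}(\Omega),\qquad
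 \Sigma_\infty=\nu^{-1}\Big(\bigcup_{c\notin P_n}B_c\Big).
\]
By Lemma~\ref{lem:node}, $\Sigma_\infty$ consists of the two sheets and, for each
$c\notin P_n$, either an annulus joining their two holes at $c$ or two discs
filling these holes. This is c).

A point $\chi(a,b)$ with $|a|<r$ lies in $\Omega$ exactly if $b\in P_n$. Hence
$\Sigma_{cpt}$ and $\Sigma_\infty$ meet in the circle over $\partial P_n$ on the
first sheet and in its image under $\rho$, and they lie on opposite sides of
these circles. (The corners may be rounded off.) This is a). Since $\nu$ is
proper, $\Sigma_{cpt}$ is compact. A component of $\Sigma_{cpt}$ without boundary
would be a compact component of $\Sigma$, which Theorem~\ref{the:curve}
excludes. As there are only two boundary circles, b) follows.

As $n$ grows, the surfaces $\Sigma_{cpt}$ exhaust $\Sigma$. If there are
infinitely many handles, then $\Sigma_\infty$ is connected and of infinite genus
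for every large $n$. So $\Sigma$ has one end and, by b), is connected. Otherwise
$\Sigma_\infty$ is, for large $n$, a pair of punctured discs interchanged by
$\rho$. Then $\Sigma$ has finite genus and two ends, and by b) each component
contains an end.

For part (3) put $\psi=\psi_c(b-c)$ and $\varphi=(0,1)$ at the point $(f(b),b)$,
where $b\in P+c$. Adjacent cells give the same $\psi$, because the kernel is
one--dimensional and the second component of $\psi$ has mean value $1$. We have
$\dbar_{0,b}\varphi=0$, and $(f(b),b)$ is within $\epsilon$ of $(0,b)$. By
Lemma~\ref{lem:section}, $\|\psi-\varphi\|_0<\delta$, and the same formulas
extend $\psi$ and $\varphi$ over the discs of case (ii) that are graphs over the
$b$--plane. Off the crossings $\psi$ spans the kernel, so by continuity it is a
section of $\tilde{\mathcal L}$.

The preimage in $\tilde\Sigma$ of the two sheets and the discs is the disjoint
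union of this graph, its image under $\rho$, and their translates by
$(-\bar k,k)$, $k\in\Gamma'$. It contains $V$. On the image under $\rho$ we put
$\psi^{\rho(\tilde\sigma)}=-\psi^{\tilde\sigma}j$ and $\varphi=(1,0)$, and on the
translates we multiply $\psi$ and $\varphi$ by $e_{-k}$. These operations
preserve holomorphicity and the Wiener norm, and by \eqref{eq:sym} they take
solutions to solutions, for $D$ as well as for $\dbar$. This proves (3).
\end{proof}

\begin{Rem}
The neighborhood $U$ does not depend on $\epsilon$ and $\delta$ and may be taken
arbitrarily small. Proposition~\ref{pro:cell} also shows that
$|R_c\xi-\xi|<|\xi|$ pointwise for large $c$ and $\xi\neq0$. So a non--trivial
holomorphic section whose multiplier lies outside a suitable compact set has no
zeros, on the handles as well as on the sheets. This is the further asymptotic
fact that \cite[Section~4.3]{BPP} uses to describe the ends of $\Sigma$ by flat
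connections.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{BLPP} C.~Bohle, K.~Leschke, F.~Pedit and U.~Pinkall, \emph{Conformal
maps from a 2--torus to the 4--sphere}, J. Reine Angew. Math. \textbf{671}
(2012), 1--30; arXiv:0712.2311.

\bibitem{BPP} C.~Bohle, F.~Pedit and U.~Pinkall, \emph{The spectral curve of a
quaternionic holomorphic line bundle over a 2--torus}, Manuscripta Math.
\textbf{130} (2009), 311--352; arXiv:0904.2475.

\bibitem{DM} P.~Djakov and B.~Mityagin, \emph{Fourier method for one dimensional
Schr\"odinger operators with singular periodic potentials}, arXiv:0710.0237.

\bibitem{FKT} J.~Feldman, H.~Kn\"orrer and E.~Trubowitz, \emph{Riemann Surfaces
of Infinite Genus}, CRM Monograph Series 20, Amer. Math. Soc., 2003.

\bibitem{FLPP} D.~Ferus, K.~Leschke, F.~Pedit and U.~Pinkall, \emph{Quaternionic
holomorphic geometry: Pl\"ucker formula, Dirac eigenvalue estimates and energy
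estimates of harmonic 2--tori}, Invent. Math. \textbf{146} (2001), 507--593.

\bibitem{GR} H.~Grauert and R.~Remmert, \emph{Coherent Analytic Sheaves},
Springer, 1984.

\bibitem{GS98} P.~G.~Grinevich and M.~U.~Schmidt, \emph{Conformal invariant
functionals of immersions of tori into $\R^3$}, J. Geom. Phys. \textbf{26}
(1998), 51--78.

\bibitem{KM} T.~Kappeler and B.~Mityagin, \emph{Estimates for periodic and
Dirichlet eigenvalues of the Schr\"odinger operator}, SIAM J. Math. Anal.
\textbf{33} (2001), 113--152.

\bibitem{Kr} I.~M.~Krichever, \emph{Spectral theory of two--dimensional periodic
operators and its applications}, Russian Math. Surveys \textbf{44}:2 (1989),
145--225.

\bibitem{dO} G.~de~Oliveira, \emph{Asymptotics for Fermi curves: small magnetic
potential}, arXiv:1003.0586.

\bibitem{Po} J.~P\"oschel, \emph{Hill's potentials in weighted Sobolev spaces
and their spectral gaps}, arXiv:0908.0491.

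\bibitem{S02} M.~U.~Schmidt, \emph{A proof of the Willmore conjecture},
arXiv:math/0203224.

\bibitem{Ta98} I.~A.~Taimanov, \emph{The Weierstrass representation of closed
surfaces in $\R^3$}, Funct. Anal. Appl. \textbf{32} (1998), 258--267.

\bibitem{Ta06} I.~A.~Taimanov, \emph{Two--dimensional Dirac operator and surface
theory}, arXiv:math/0512543.

\end{thebibliography}

\end{document}
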